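# A short proof of the Loi–Mossa–Zuddas theorem on dual Cartan–Hartogs domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loi, Mossa and Zuddas proved that the Kähler dual of a Cartan–Hartogs domain has a Fubini–Study compactification only when the domain is the ball. We deduce this from Riemann's removable singularity theorem and a count of orthogonal vectors. The argument excludes every complete Hermitian extension, even one whose metric is only continuous. We prove the remaining assertions of their theorem directly, and give short proofs of its two companion theorems.

## 1. Introduction

### Definitions

Write $L\Phi=\sum \Phi_{j\bar k}\,dz_j\,d\bar z_k$ for the Levi form. We identify a Kähler metric with the Levi form of a potential, so that the Fubini–Study metric is $L\log|Z|^2$. The following definitions are those of [LMZ1].

The *diastasis* at $0$ of a real analytic Kähler metric is the potential $D$ whose Taylor series has no purely holomorphic or purely antiholomorphic terms. A domain $U\ni0$ with metric $LD$ is *exact* if $D$ is defined on $U$ and extends to no larger domain. Its *Kähler dual*, if there is one, is an exact domain with diastasis $-D(x,-\bar x)$.

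A *Fubini–Study compactification* of a Kähler manifold is a compact Kähler manifold containing it, holomorphically and isometrically, as a dense open set, whose metric is induced by a holomorphic map to some $\mathbb{CP}^m$ with $m<\infty$. A *Fubini–Study completion* is defined in the same way, with "complete" in place of "compact" and with a map to $\mathbb{CP}^\infty$ whose image lies in no finite-dimensional subspace.

Let $\Omega\subset\mathbb C^n$ be a Cartan domain of genus $\gamma$, with generic norm $N=N(z,\bar z)$. We use these textbook facts [FKKLR].

* $\Omega$ is bounded, convex, circular and homogeneous. Its Bergman kernel is a constant multiple of $N^{-\gamma}$, and $g_\Omega=-L\log N$ is a complete Kähler metric.
* $N$ is a real polynomial, positive on $\Omega$ and zero on $\partial\Omega$. In suitable linear coordinates,
$$N=1-|z|^2+\big(\text{terms of bidegree }(k,k),\ k\ge2\big).\tag{1}$$
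* $N^*=N(z,-\bar z)$ is positive on $\mathbb C^n$, and $L\log N^*$ is a Kähler metric there. It is the metric of the compact dual of $\Omega$.

Fix $\mu>0$ and put $A=N^\mu$ and $F=(N^*)^\mu$. The *Cartan–Hartogs domain* is
$$M=\{(z,w)\in\Omega\times\mathbb C:\ |w|^2<A(z)\}.$$
Define $g=LD$ on $M$ and $g^*=LD^*$ on $\mathbb C^{n+1}$, where
$$D=-\log(A-|w|^2),\qquad D^*=\log(F+|w|^2).$$

**Theorem 1** ([LMZ1, Theorem 1.1]).

**(a)** *$(M,g)$ is an exact domain with Kähler dual $(\mathbb C^{n+1},g^*)$.*

**(b)** *$(M,\alpha g)$ has a Fubini–Study completion for all sufficiently large $\alpha$.*

**(c)** *The following are equivalent:*

* (i) *$(\mathbb C^{n+1},\alpha g^*)$ has a Fubini–Study compactification for some $\alpha>0$;*
* (ii) *$\Omega$ is the ball and $\mu=1$, that is, $(M,g)=(\mathbb{C}H^{n+1},g_{hyp})$;*
* (iii) *$M$ is homogeneous.*

### Previous proofs

The substance of the theorem is (i)⇒(ii). For the rest, [LMZ1] relies on earlier work on $g$ [WYZR], on its dual [MZ], and on its projective immersions [LZ]. The equivalence of (ii) and (iii) is taken there as known.

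I know of two proofs of (i)⇒(ii).

The original proof first shows that $\alpha$ and $\mu$ are integers, using Calabi's criterion and an asymptotic analysis of the signs of Taylor coefficients. It then reduces to $\alpha=1$ by Calabi's rigidity theorem. Finally, it uses the Borel–Weil embedding to identify the closure of the projective image with a cone, and shows that the vertex is singular.

The second proof is in [LMZ2, Theorem 1.3]. It shows that, unless (ii) holds, $(\mathbb C^{n+1},g^*)$ has no totally geodesic isometric immersion into a compact Riemannian manifold. This is derived from a polydisk theorem for Hartogs domains and their duals. The polydisks are constructed type by type, with octonionic computations for the two exceptional domains.

### What is new

We obtain (i)⇒(ii) from the following stronger statement.

**Theorem 2.** *Let $X$ be a complex manifold of dimension $n+1$ with a complete continuous Hermitian metric $h$. Suppose that a holomorphic map $J:\mathbb C^{n+1}\to X$ satisfies $J^*h=\alpha g^*$ for some $\alpha>0$. Then $\Omega$ is the ball and $\mu=1$.*

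All the lines $\{z\}\times\mathbb C$ pass through one point of $X$ at $w=\infty$, and $F(z)$ is the squared length of their velocity there. So $F$ is a sum of $n+1$ squared moduli of holomorphic functions. Its terms $1+\mu|z|^2$ already use up all $n+1$.

The proof needs no projective embedding, integrality statement, rigidity theorem, curvature, polydisk or classification. Two of its ideas have precedents. The common point is the vertex examined in [LMZ1], and reading Taylor coefficients as inner products goes back to Calabi [C]. Theorem 2 does not address the non-holomorphic immersions also covered by [LMZ2].

Section 2 proves Theorem 2, and Section 3 completes the proof of Theorem 1. Section 4 proves the other two principal results of [LMZ1], and extends the one on classical flag manifolds to all simply connected homogeneous Kähler manifolds. No result of [LMZ1], [LMZ2], [LZ], [MZ] or [WYZR] is used.

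## 2. Proof of Theorem 2

**Lemma 3.** *Let $F$ be any smooth positive function on $\mathbb C^n$, and let $X$ be a complex manifold with a complete continuous Hermitian metric $h$. Suppose that $J:\mathbb C^n\times\mathbb C\to X$ is holomorphic and*
$$J^*h=L\log\big(F(z)+|w|^2\big).$$
*Then there are a point $p\in X$ and a holomorphic map $a:\mathbb C^n\to T_pX$ with $|a(z)|_h^2=F(z)$.*

*Proof.* For $u\neq0$ put $f(z,u)=J(z,1/u)$. Since $\log|u|^2$ is pluriharmonic,
$$f^*h=L\log\big(1+|u|^2F(z)\big).\tag{2}$$
The right side is smooth across $u=0$. Hence $df$ is bounded on $B\setminus\{u=0\}$ for each Euclidean ball $B$. Removing a subspace of real codimension two does not change path distances in $B$, so $f$ is Lipschitz on this set.

Since $X$ is complete, $f$ extends continuously across $u=0$. The extension is holomorphic by Riemann's removable singularity theorem, applied in charts of $X$.

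By continuity, (2) also holds at the points $(z,0)$, where it reads
$$f^*h=F(z)\,|du|^2 .$$
Thus the $z$-derivatives of $f(z,0)$ vanish, and $f(z,0)$ is a constant $p$. The map $a(z)=\partial_uf(z,0)\in T_pX$ is holomorphic, and $|a|_h^2=F$. ∎

*Proof of Theorem 2.* Replace $h$ by $h/\alpha$ and apply the lemma. Write $a(z)=\sum_I a_Iz^I$. Then $\langle a_I,a_K\rangle$ is the coefficient of $z^I\bar z^K$ in the Taylor series of $F$. By (1), that series is
$$F=1+\mu|z|^2+\big(\text{terms of bidegree }(k,k),\ k\ge2\big).$$
So the $n+1$ vectors $a_I$ with $|I|\le1$ are nonzero and pairwise orthogonal. They therefore form a basis of $T_pX$. Each $a_K$ with $|K|\geq2$ is orthogonal to all of them, and hence is zero. Thus $F=1+\mu|z|^2$.

Replacing $\bar z$ by $-\bar z$ in the Taylor series gives
$$N^\mu=1-\mu|z|^2\tag{3}$$
near $0$, and so on all of $\Omega$ by analyticity. Since $N$ is positive on $\Omega$ and zero on $\partial\Omega$, it follows that $\Omega$ is the ball $\{\mu|z|^2<1\}$. The generic norm of this ball is $1-\mu|z|^2$. So (3) says $N^\mu=N$, and $\mu=1$. ∎

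**Remark.** Lemma 3 allows $X$ to have any finite dimension, and it then forces $\mu$ to be an integer. Indeed, choose $v$ with $N^*(\xi v)=1+|\xi|^2$, that is, a minimal tripotent, and write $a(\xi v)=\sum b_k\xi^k$. Then $\binom{\mu}{k}=|b_k|^2\ge0$ for every $k$, so $\mu\in\mathbb Z$. For $X=\mathbb{CP}^m$ this is the difficult part of [LMZ1, Proposition 2.1]. We do not need it below.

## 3. Proof of Theorem 1

### Part (a)

Let $G(z)$ be smooth and positive, let $\varepsilon=\pm1$, and put
$$S=G+\varepsilon|w|^2,\qquad\theta=dw-w\,\partial\log G.$$
Where $S>0$, expanding $L\log S=LS/S-|\partial S|^2/S^2$ gives
$$L(\varepsilon\log S)=\frac GS\,L(\varepsilon\log G)+\frac G{S^2}\,|\theta|^2.\tag{4}$$
Take $(G,\varepsilon)=(A,-1)$ or $(F,1)$. The first term on the right is positive on vectors with $dz\ne0$. The second is nonnegative, and is positive on nonzero vectors with $dz=0$. So $g$ and $g^*$ are Kähler metrics on $M$ and $\mathbb C^{n+1}$.

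By (1), the Taylor series of $D$ and $D^*$ contain only terms of bidegree $(k,k)$ with $k\geq1$. They are therefore the diastases at $0$. The function $A-|w|^2$ tends to $0$ at every point of $\partial M$, so $D$ tends to $+\infty$ there and cannot be extended. Finally, $D^*(x,\bar x)=-D(x,-\bar x)$ for $x=(z,w)$, by definition. ∎

### Part (b)

We show that $(M,\alpha g)$ is its own Fubini–Study completion whenever $\alpha\ge\gamma/\mu$.

*Completeness.* Use (4) with $(G,\varepsilon)=(A,-1)$, and put $\psi=-\log(1-|w|^2/A)$. Then $\partial\psi=\bar w\,\theta/S$. Since $S\le A$ and $|w|^2<A$, we obtain
$$g\ \ge\ \mu g_\Omega+|\partial\psi|^2 .$$
On a $g$-bounded set, therefore, $z$ stays in a compact subset of $\Omega$ and $|w|^2/A$ stays away from $1$. Such a set is relatively compact in $M$, so $g$ is complete.

*The projective map.* For each $\nu\ge\gamma$ there are linearly independent holomorphic functions $f_{\nu,j}$ on $\Omega$ with
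$$N^{-\nu}=\sum_j|f_{\nu,j}|^2.\tag{5}$$
This is classical [FK], and we recall the proof. The Hilbert space of holomorphic functions in $L^2(\Omega,N^{\nu-\gamma}dV)$ contains the constants. So its kernel $K_\nu=\sum_j|f_j|^2$, computed from any orthonormal basis, is positive.

An automorphism $\phi$ of $\Omega$ satisfies $N^\gamma\circ\phi=|\det\phi'|^2N^\gamma$, by the transformation law of the Bergman kernel. Hence $f\mapsto(f\circ\phi)(\det\phi')^{\nu/\gamma}$ is unitary; the power exists because $\Omega$ is convex. It follows that $N^\nu K_\nu$ is invariant under automorphisms, and so is constant. Rescaling the basis gives (5).

Now put $c_k=\alpha(\alpha+1)\cdots(\alpha+k-1)/k!>0$. The binomial series and (5) give, on $M$,
$$e^{\alpha D}=\sum_{k\ge0}c_k|w|^{2k}N^{-\mu(\alpha+k)}=\sum_{k,j}\Big|\sqrt{c_k}\,w^kf_{\mu(\alpha+k),j}(z)\Big|^2.\tag{6}$$
(This expansion also underlies [LZ].) The functions in the last sum are the components of a locally bounded, hence holomorphic, map $M\to\ell^2\setminus\{0\}$. Its projectivization induces $\alpha g$. There are infinitely many components and they are linearly independent, so the image lies in no finite-dimensional subspace. ∎

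### Part (c)

A Fubini–Study compactification is a complete Hermitian manifold of dimension $n+1$, so Theorem 2 gives (i)⇒(ii).

If (ii) holds, then $M$ is homogeneous, and $g^*=L\log(1+|z|^2+|w|^2)$ is compactified by $\mathbb{CP}^{n+1}$. This gives (iii) and (i).

It remains to check (iii)⇒(ii), which [LMZ1] uses without proof. It follows from two classical theorems, needed nowhere else in this paper.

* A bounded homogeneous domain with a $C^2$ strictly pseudoconvex boundary point is biholomorphic to the ball (Wong–Rosay; see [Ro]).
* A biholomorphism between bounded circular domains containing $0$ that fixes $0$ is linear (H. Cartan; see [Ru, Chapter 2]).

At $(0,1)\in\partial M$, the defining function $|w|^2-A$ has Levi form $\mu|dz|^2+|dw|^2>0$. So a homogeneous $M$ is biholomorphic to the ball, by a map which we may take to fix $0$. Hence $M=\{Q<1\}$ for a positive Hermitian form $Q$. The symmetry $w\mapsto-w$ and $A(0)=1$ give $Q=q(z)+|w|^2$, so $A=1-q$. By (1) this is equation (3), which implies (ii) as before. ∎

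## 4. The two companion theorems

Put $\hat D=D-\log A$ and $\hat D^*=D^*+\log F$, and let $\hat g=L\hat D$ and $\hat g^*=L\hat D^*$.

**Theorem 4** ([LMZ1, Theorem 1.2]). *$(M,\hat g)$ is an exact domain with Kähler dual $(\mathbb C^{n+1},\hat g^*)$. For $\alpha\ge\gamma/(2\mu)$, the manifold $(M,\alpha\hat g)$ has a Fubini–Study completion. For positive integers $\alpha$ and $\mu$, the manifold $(\mathbb C^{n+1},\alpha\hat g^*)$ has a Fubini–Study compactification.*

*Proof.* We have $\hat g\ge g$ and $\hat g^*\ge g^*$, so both are Kähler metrics and $\hat g$ is complete. Since $A$ is bounded, $\hat D\to+\infty$ at $\partial M$. Exactness and duality now follow as in part (a). Formula (6) holds for $e^{\alpha\hat D}$ with $\mu(2\alpha+k)$ in place of $\mu(\alpha+k)$, which gives the completion.

For the compactification we use the bundle of [LMZ1], described without transition functions. The canonical projective embedding of the compact dual [NT] has a dense open chart $z\mapsto[\sigma(z)]$, $z\in\mathbb C^n$, with $\sigma$ holomorphic and $|\sigma|^2=N^*$. Let $Y\subset\mathbb P(E)$ be its image under the Veronese map of degree $\mu$. Put $s=\sigma^{\otimes\mu}$, so that $|s|^2=F$. The set
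$$P=\{(\ell,[x:t])\in Y\times\mathbb P(E\oplus\mathbb C):\ x\in\ell\}$$
is a $\mathbb{CP}^1$-bundle over $Y$ and a compact complex submanifold of the product. The map
$$(z,w)\mapsto\big([s(z)],\,[s(z):w]\big)$$
identifies $\mathbb C^{n+1}$ with a dense open subset of $P$. It pulls the product Fubini–Study metric back to $L\log F+L\log(F+|w|^2)=\hat g^*$. Finally, $\alpha$ times the product metric is induced by $([y],[y'])\mapsto[(y\otimes y')^{\otimes\alpha}]$. ∎

Theorem 1.3 of [LMZ1] says that a classical flag manifold whose standard dense chart has a Kähler dual is Hermitian symmetric of compact type. Its proof goes through a classification of Bochner coordinates and a case analysis of minors. Neither is needed.

**Theorem 5.** *Let $Y$ be a simply connected homogeneous Kähler manifold. Suppose that, in some holomorphic chart centred at a point $p$, the diastasis $D$ at $p$ has $D(z,-\bar z)$ real near $0$. Then $Y$ is Hermitian symmetric. In particular, any flag manifold with a chart admitting a Kähler dual is Hermitian symmetric of compact type.*

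*Proof.* Write $D=\sum c_{IK}z^I\bar z^K$. Reality of $D$ and of $D(z,-\bar z)$ gives
$$c_{KI}=\overline{c_{IK}},\qquad(-1)^{|I|}c_{KI}=(-1)^{|K|}\overline{c_{IK}}.$$
So $c_{IK}=0$ whenever $|I|+|K|$ is odd, as observed in [LMZ1, Section 4].

This means that $D$ is even, so $z\mapsto-z$ is a local holomorphic isometry with differential $-\mathrm{id}$ at $p$. It preserves the covariant derivative $\nabla R$ of the curvature, a tensor with five arguments. Hence $\nabla R=0$ at $p$, and everywhere by homogeneity.

A complete simply connected Riemannian manifold with $\nabla R=0$ is symmetric [H, Chapter IV]. Each symmetry preserves the parallel complex structure at its centre, and therefore everywhere. If $Y$ is also compact, it has no Euclidean or noncompact factor, so it is of compact type. ∎

Taking the open Bruhat cell as the chart proves Conjecture C of [LMZ1], which asks for this statement for all flag manifolds.

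**Remark.** Theorem 5 also applies to bounded homogeneous domains. It conflicts with Example 4 in the arXiv version of [LMZ1], which assigns a Kähler dual to a nonsymmetric one. The potential $-\log\det A(W,V)$ displayed there is not even. Its part of degree one in $(W,\bar W)$ and degree four in $(V,\bar V)$ is
$$\tfrac12\operatorname{Re}\big[(V^tV)\,\bar V^t(\bar W-W)\bar V\big]\not\equiv0,$$
so the proposed dual potential is not real. That example plays no role in Theorems 1.1–1.3 of [LMZ1].

## References

[C] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953), 1–23.

[FK] J. Faraut, A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990), 64–89.

[FKKLR] J. Faraut, S. Kaneyuki, A. Korányi, Q.-K. Lu, G. Roos, *Analysis and Geometry on Complex Homogeneous Domains*, Progr. Math. 185, Birkhäuser, 2000.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

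[LMZ1] A. Loi, R. Mossa, F. Zuddas, *Kähler duality and projective embeddings*, arXiv:2409.13263 (2024). Numbering refers to the arXiv version.

[LMZ2] A. Loi, R. Mossa, F. Zuddas, *The polydisk theorem for Hartogs domains over symmetric domains*, arXiv:2511.10122 (2025).

[LZ] A. Loi, M. Zedda, *Kähler–Einstein submanifolds of the infinite dimensional projective space*, Math. Ann. 350 (2011), 145–154.

[MZ] R. Mossa, M. Zedda, *Symplectic geometry of Cartan–Hartogs domains*, arXiv:2010.05854.

[NT] H. Nakagawa, R. Takagi, *On locally symmetric Kaehler submanifolds in a complex projective space*, J. Math. Soc. Japan 28 (1976), 638–667.

[Ro] J.-P. Rosay, *Sur une caractérisation de la boule parmi les domaines de $\mathbb C^n$ par son groupe d'automorphismes*, Ann. Inst. Fourier 29 (1979), no. 4, 91–97.

[Ru] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

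[WYZR] A. Wang, W. Yin, L. Zhang, G. Roos, *The Kähler–Einstein metric for some Hartogs domains over symmetric domains*, Sci. China Ser. A 49 (2006), 1175–1210.
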